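\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{question}[thm]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Prone}{\operatorname{Pr}_1}
\newcommand{\Inj}{\mathsf{Inj}}
\newcommand{\Prod}{\mathsf{Prod}}
\newcommand{\Kb}{\mathsf{K}^{\mathsf{b}}}
\newcommand{\diam}{\hfill$\diamond$}
\newcommand{\step}[1]{\textcircled{\scriptsize #1}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=26pt,itemsep=2pt}

\begin{document}

\title[Nachbin's product problem]{A counterexample to Nachbin's product problem\\ for injective locally convex spaces}
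\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46M10, 46A04; Secondary 46M18, 46M40, 46B26, 06E10, 03E02}
\keywords{Injective locally convex space, Fr\'echet space, projective spectrum, complemented subspace, karoubian category, strong coloring}

\begin{abstract}
A problem going back to Nachbin (1961) asks whether every injective locally convex space is isomorphic to a product of injective Banach spaces. We show in ZFC that the answer is negative: the space $\ell^\infty(\omega_2)^{\NN}$ has $2^{\aleph_2}$ pairwise non-isomorphic complemented subspaces none of which is isomorphic to a product of Banach spaces. Each example is the limit of a projective spectrum of injective Banach spaces whose canonical resolution splits. As a consequence, the countable products of injective Banach spaces do not form a karoubian category, although they have the same bounded homotopy category as the injective Fr\'echet spaces.
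\end{abstract}

\maketitle

\section{Introduction}\label{SEC-INTRO}

A Hausdorff locally convex space $E$ is called \emph{injective} if every continuous linear map from a subspace of a locally convex space $G$ into $E$ has a continuous linear extension to $G$. By the Hahn--Banach theorem the scalar field is injective, and so is $\ell^\infty(\Gamma)$ for every set $\Gamma$. The Banach spaces that allow for norm-preserving extensions were identified in the 1950s by Nachbin \cite{Nac50}, Goodner \cite{Goo50}, Kelley \cite{Kel52} and Hasumi \cite{Has58} as the spaces $C(L)$ with $L$ compact and extremally disconnected. Injectivity passes to products and to complemented subspaces, and every locally convex space embeds into a product of spaces $\ell^\infty(\Gamma)$. The injective spaces are therefore exactly the complemented subspaces of such products. In particular there are enough of them to define derived functors, which is the basis of Palamodov's homological theory \cite{Pal71,Wen03}.

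All the evident examples are products of Banach spaces. The following question goes back to Nachbin \cite{Nac61}; we take its formulation from Chigogidze \cite[Problem 1]{Chi00}.

\begin{question}[Nachbin]\label{Q-N}
Is every injective locally convex space isomorphic to a product of injective Banach spaces?
\end{question}

Several results point to a positive answer. Metafune, Moscatelli \cite{MM88} and Doma\'nski, Orty\'nski \cite{DO89} proved that the complemented subspaces of $X^{\NN}$ are products of Banach spaces if $X=c_0$ or $X=\ell^p$ with $1\leqslant p\leqslant\infty$. The second of these papers and the memoir \cite{Dom90} develop a structure theory for injective spaces, and Chigogidze \cite{Chi00} showed that every injective space is a product of injective Fr\'echet spaces. The dual question was settled affirmatively: completing work of K\"othe \cite{Koe66}, Doma\'nski \cite{Dom92} proved that every projective LB-space is a direct sum of spaces $\ell^1(\Gamma)$. The closest negative result is due to Ostrovskii \cite{Ost96}, who constructed a countable product of Banach spaces with a complemented subspace that is not a product of Banach spaces. His theorem does not provide injective factors. Question \ref{Q-N} was afterwards still listed as unsolved in \cite{Chi00}, and Albanese, Moscatelli \cite{AM96} pointed out that no example inside $X^{\NN}$ was known for any classical Banach space $X$.

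Our setting is dual to the one in which Wegner \cite{Weg25} compares classes of LB-spaces. He uses the standard resolution
\[
0\longrightarrow\bigoplus_{n}X_n\longrightarrow\bigoplus_{n}X_n\longrightarrow\operatorname{colim}_nX_n\longrightarrow0
\]
to replace an arbitrary LB-space by a two-term complex of direct sums of Banach spaces, and obtains a derived equivalence between two classes without having to decide whether they coincide. For the two classes in Question \ref{Q-N} the corresponding tool is Palamodov's canonical resolution
\begin{equation}\label{EQ-RES}
0\longrightarrow E\longrightarrow\prod_{n}X_n\stackrel{\Psi}{\longrightarrow}\prod_{n}X_n
\end{equation}
of the limit $E$ of a projective spectrum $X_0\leftarrow X_1\leftarrow\cdots$ of Banach spaces. If the steps are injective and $\Psi$ has a right inverse, then $E$ is injective and homotopy equivalent to a two-term complex of products. We construct such a complex directly, and we arrange that its cohomology $E$ is not a product.

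Section \ref{SEC-SPEC} contains a splitting criterion for \eqref{EQ-RES}. In Section \ref{SEC-SCALE} we produce a spectrum satisfying this criterion from any direct system $(Z_t)$ of Banach spaces indexed by the rationals in $(0,1]$. Each step $X_n$ is an $\ell^\infty$-sum of spaces $Z_t$ over a well-ordered set of indices $t$, and the structure maps strictly raise the index. It then remains to find injective spaces $Z_t$ such that, in a suitable sense, no operator can lower the index. We obtain them in Sections \ref{SEC-BA}--\ref{SEC-COL} from an extension theorem for direct systems of Boolean algebras and from a coloring of the pairs of $\omega_2$ that Shelah \cite{She97} constructed in ZFC. In Section \ref{SEC-MAIN} this leads to our main result, see Theorems \ref{THM-MAIN} and \ref{THM-MANY}.

\begin{thm}\label{THM-INTRO}
There is an injective Fr\'echet space that is not isomorphic to a product of Banach spaces, nor even to a product of locally convex spaces with continuous norms. In fact, $\ell^\infty(\omega_2)^{\NN}$ has $2^{\aleph_2}$ pairwise non-isomorphic complemented subspaces with these properties.
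\end{thm}

The theorem holds over the real and over the complex numbers and needs no additional set-theoretic hypothesis. It answers Question \ref{Q-N}, and it solves the problem mentioned in \cite{AM96} for the classical, though non-separable, space $X=\ell^\infty(\omega_2)$. In Section \ref{SEC-HOM} we record what it means for the categories involved.

\section{Projective spectra}\label{SEC-SPEC}

We abbreviate `Hausdorff locally convex space' by lcs, and an \emph{operator} is a continuous linear map. We write $\NN=\{1,2,\dots\}$ and $\NN_0=\NN\cup\{0\}$. Adapting the customary name for the spaces of Moscatelli \cite{Mos80}, we call an lcs \emph{twisted} if it is not isomorphic to a product, over any index set, of lcs that admit continuous norms. A twisted space is in particular not isomorphic to a product of Banach spaces.

By a \emph{spectrum} we mean a sequence $(X_n,T_n)_{n\in\NN_0}$ of Banach spaces and operators $T_n\colon X_{n+1}\to X_n$ with $\|T_n\|\leqslant1$. Its \emph{limit} is the Fr\'echet space $E=\Psi^{-1}(0)$, where
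\[
\Psi\colon\prod_{n\in\NN_0}X_n\longrightarrow\prod_{n\in\NN_0}X_n,\qquad (x_n)_n\mapsto(x_n-T_nx_{n+1})_n.
\]
The coordinate maps $\pi_n\colon E\to X_n$ satisfy $\pi_n=T_n\pi_{n+1}$. Hence the seminorms $\|\pi_n(\cdot)\|$, which define the topology of $E$, increase with $n$.

\begin{dfn}\label{DFN-MOV}
A spectrum is \emph{movable} if there are operators $S_n\colon X_{n+1}\to X_{n+2}$ with $T_nT_{n+1}S_n=T_n$ for all $n\in\NN_0$.\diam
\end{dfn}

This is a special case of movability in the sense of shape theory, see \cite{MS82}. The dual condition was used by Whitehead \cite{Whi80} to construct countably generated projective modules. The next proposition is the analogue of that construction; we include its short proof.

\begin{prop}\label{PROP-SPLIT}
Let $E$ be the limit of a movable spectrum.
\begin{enumerate}
\item For every $n\in\NN_0$ there is an operator $R_n\colon X_{n+1}\to E$ with $\pi_nR_n=T_n$.
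\item The operator $\Psi$ has a continuous linear right inverse $\Phi$. In particular, $\id-\Phi\Psi$ is a projection of $\prod_nX_n$ onto $E$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For $f\in X_{n+1}$ we put
\[
(R_nf)_m=\begin{cases}T_m\cdots T_nf&\text{if }m\leqslant n,\\ T_mS_{m-1}\cdots S_nf&\text{if }m>n.\end{cases}
\]
The equality $T_m(R_nf)_{m+1}=(R_nf)_m$ is clear for $m<n$, and for $m\geqslant n$ it follows from $T_mT_{m+1}S_m=T_m$. Thus $R_n$ maps into $E$.

(ii) For $x\in X_n$ let
\[
V_nx=(T_0\cdots T_{n-1}x,\,\dots,\,T_{n-1}x,\,x,\,0,\,0,\dots),
\]
where $x$ stands in position $n$. Then $\Psi V_nx$ has the entry $x$ in position $n$ and zeros elsewhere. Put $U_0=V_0$ and $U_n=V_n-R_{n-1}$ for $n\geqslant1$. We have $\Psi U_n=\Psi V_n$, and $U_nx$ vanishes in all positions $m<n$. Therefore the sum in
\[
\Phi\bigl((x_n)_n\bigr)=\sum_{n\in\NN_0}U_nx_n
\]
has at most $m+1$ non-zero terms in position $m$. It defines an operator with $\Psi\Phi=\id$.
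\end{proof}

We shall recognize twisted limits by means of the following observation.

\begin{prop}\label{PROP-CRIT}
Let $E$ be the limit of a movable spectrum. If $E$ is not twisted, then there is a continuous projection $P\colon E\to E$ such that $\pi_0P=\pi_0$ and $\ran P$ is normable.
\end{prop}

\begin{proof}
We identify $E$ with a product $\prod_{i\in I}E_i$ of lcs with continuous norms. The operator $\pi_0$ is bounded on some $0$-neighborhood, and so it vanishes on $\prod_{i\in I\setminus F}E_i$ for some finite $F\subseteq I$. Let $P$ be the canonical projection onto $\prod_{i\in F}E_i$. Then $\pi_0P=\pi_0$, and $\ran P$ has a continuous norm $\rho$.

There are $m$ and $C$ with $\rho(Px)\leqslant C\|\pi_mx\|$ for all $x\in E$. Thus $P$ vanishes on $\pi_m^{-1}(0)$. From $\pi_mR_m\pi_{m+1}=T_m\pi_{m+1}=\pi_m$ we conclude $PR_m\pi_{m+1}=P$. Consequently, the restriction of $\pi_{m+1}$ to $\ran P$ has the continuous left inverse $PR_m$, and $\ran P$ is isomorphic to a subspace of $X_{m+1}$.
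\end{proof}

\section{Scales of Banach spaces}\label{SEC-SCALE}

From now on $Q$ denotes the set of rational numbers in $(0,1]$.

\begin{dfn}
A \emph{scale} consists of Banach spaces $Z_t$, $t\in Q$, and operators $j_{ts}\colon Z_s\to Z_t$, $s\leqslant t$, of norm at most one such that $j_{tt}=\id$ and $j_{ut}j_{ts}=j_{us}$ for $s\leqslant t\leqslant u$.\diam
\end{dfn}

To a finite sequence $a=(k_1,\dots,k_n)\in\NN^n$, $n\in\NN_0$, we attach the label
\[
\tau(a)=1-\sum_{i=1}^n2^{-(k_1+\dots+k_i)}\in Q.
\]
The empty sequence has the label $1$. We write $(a,k)$ and $(a,k,l)$ for the extensions of $a$ by one and two entries.

\begin{lem}\label{LEM-LABEL}
Let $n\in\NN_0$.
\begin{enumerate}
\item For $a\in\NN^n$ and $k\in\NN$ we have $\tau(a,k)<\tau(a,k+1,1)<\tau(a,k+1)<\tau(a)$.
\item Every non-empty subset of $\tau(\NN^n)$ has a least element.
\end{enumerate}
\end{lem}

\begin{proof}
Let $|a|$ be the sum of the entries of $a$, and let $\delta=2^{-|a|-k}$. The first three numbers in (i) are $\tau(a)-\delta$, $\tau(a)-\frac34\delta$ and $\tau(a)-\frac12\delta$.

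For (ii) consider two sequences $b=(a,k,\dots)$ and $b'=(a,k',\dots)$ in $\NN^n$ with a common initial segment $a$ and with $k<k'$. Then
\[
\tau(b)\leqslant\tau(a)-2^{-|a|-k}=\tau(a)-\sum_{m>k}2^{-|a|-m}<\tau(b').
\]
So $\tau$ is strictly increasing for the lexicographic order of $\NN^n$, which is a well-order.
\end{proof}

\begin{dfn}\label{DFN-ASSOC}
The spectrum \emph{associated with} a scale $(Z_t,j_{ts})$ is given by
\[
X_n=\Bigl\{f\in\prod_{a\in\NN^n}Z_{\tau(a)}\;\Big|\;\|f\|:=\sup_{a\in\NN^n}\|f(a)\|<\infty\Bigr\}
\]
and
\[
(T_nf)(a)=\sum_{k=1}^\infty2^{-k}\,j_{\tau(a)\tau(a,k)}f(a,k)
\]
for $f\in X_{n+1}$ and $a\in\NN^n$.\diam
\end{dfn}

Note that $X_0=Z_1$ and $\|T_n\|\leqslant1$.

\begin{prop}\label{PROP-MOV}
The spectrum associated with a scale is movable.
\end{prop}

\begin{proof}
We omit the indices of $j$, as they are determined by the positions involved. Lemma \ref{LEM-LABEL}(i) allows us to define $S_n\colon X_{n+1}\to X_{n+2}$ by
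\[
(S_nf)(a,k+1,1)=4\,jf(a,k)\qquad(a\in\NN^n,\ k\in\NN),
\]
all other entries of $S_nf$ being zero. Then $\|S_n\|\leqslant4$. By the composition law of the scale we get $(T_{n+1}S_nf)(a,1)=0$ and $(T_{n+1}S_nf)(a,k+1)=2\,jf(a,k)$. Hence
\[
(T_nT_{n+1}S_nf)(a)=\sum_{k=1}^\infty2^{-k-1}\cdot2\,jf(a,k)=(T_nf)(a).\qedhere
\]
\end{proof}

\section{Direct systems of Boolean algebras}\label{SEC-BA}

Our scale will consist of spaces of continuous functions on the Stone spaces of complete Boolean algebras; see \cite{Kop89} for background. By Sikorski's theorem, a single homomorphism between Boolean algebras extends to their completions. The extension is in general not unique, and Proposition \ref{PROP-MOV} depends on the composition law. We therefore have to extend all maps of a densely ordered system coherently.

If $C$ is a subalgebra of $B$ and $b\in B$, then $C(b)$ denotes the subalgebra generated by $C$ and $b$. We use the following case of Sikorski's extension criterion.

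\begin{lem}[{\cite[\S5]{Kop89}}]\label{LEM-SIK}
Let $C$ be a subalgebra of $B$, let $h\colon C\to B'$ be a homomorphism, and let $b\in B$, $b'\in B'$. Assume that for all $x\in C$
\[
b\leqslant x\ \Longrightarrow\ b'\leqslant h(x)\qquad\text{and}\qquad x\leqslant b\ \Longrightarrow\ h(x)\leqslant b'.
\]
Then $h$ extends to a homomorphism $C(b)\to B'$ that maps $b$ to $b'$.\diam
\end{lem}

A \emph{direct system} consists of Boolean algebras $A_t$, $t\in Q$, and homomorphisms $h_{ts}\colon A_s\to A_t$, $s\leqslant t$, with $h_{tt}=\id$ and $h_{ut}h_{ts}=h_{us}$.

\begin{prop}\label{PROP-BA}
Let $(A_t,h_{ts})$ be a direct system, and for each $t\in Q$ let $B_t$ be a complete Boolean algebra that contains $A_t$ as a subalgebra. Then the $h_{ts}$ extend to homomorphisms $B_s\to B_t$ which form a direct system.
\end{prop}

\begin{proof}
By Zorn's lemma there is a maximal direct system $(C_t,h_{ts})$ of subalgebras $A_t\subseteq C_t\subseteq B_t$ that extends the given one. We fix $r\in Q$ and $b\in B_r$ and show that $b\in C_r$.

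\smallskip
\step{1} Call a family $(p_t)_{t\geqslant r}$ with $p_t\in B_t$ \emph{admissible} if $p_r=b$ and
\begin{equation}\label{EQ-UP}
p_s\leqslant x\ \Longrightarrow\ p_t\leqslant h_{ts}(x)\qquad\text{for all }r\leqslant s<t\text{ and }x\in C_s.
\end{equation}
The family with $p_r=b$ and $p_t=0$ for $t>r$ is admissible. Let $b_t\in B_t$ be the supremum of the $t$-th entries of all admissible families. If $b_s\leqslant x$, then $h_{ts}(x)$ is an upper bound for these entries. Hence $(b_t)_{t\geqslant r}$ is admissible, and it is the largest admissible family.

\smallskip
\step{2} We claim that
\begin{equation}\label{EQ-DOWN}
y\leqslant b_u\ \Longrightarrow\ h_{tu}(y)\leqslant b_t\qquad\text{for all }r\leqslant u<t\text{ and }y\in C_u.
\end{equation}
Fix $u\geqslant r$ and $y\in C_u$ with $y\leqslant b_u$. Put $p_t=b_t$ for $r\leqslant t<u$ and $p_t=b_t\vee h_{tu}(y)$ for $t\geqslant u$. By \step{1} it suffices to show that this family is admissible. Since $p_u=b_u$, we have $p_r=b$. Let $r\leqslant s<t$ and $x\in C_s$ with $p_s\leqslant x$. Then $b_s\leqslant x$ and thus $b_t\leqslant h_{ts}(x)$. It remains to verify $h_{tu}(y)\leqslant h_{ts}(x)$ in the case $t\geqslant u$. If $s\geqslant u$, we apply $h_{ts}$ to the inequality $h_{su}(y)\leqslant p_s\leqslant x$. If $s<u$, we apply $h_{tu}$ to the inequality $y\leqslant b_u\leqslant h_{us}(x)$. This proves \eqref{EQ-DOWN}.

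\smallskip
\step{3} By \eqref{EQ-UP}, \eqref{EQ-DOWN} and Lemma \ref{LEM-SIK}, every $h_{ts}$ with $r\leqslant s<t$ extends to a homomorphism $C_s(b_s)\to C_t(b_t)$ that maps $b_s$ to $b_t$. For $s<r$ we keep $C_s$ and the maps $h_{ts}$. The composition law holds on generators, so we obtain a direct system extending $(C_t,h_{ts})$. Maximality yields $b=b_r\in C_r$.
\end{proof}

\section{Colorings}\label{SEC-COL}

For a cardinal $\kappa$ we denote by $[\kappa]^2$ the set of its two-element subsets, and we write functions on $[\kappa]^2$ as symmetric functions of two variables. The principle $\Prone(\kappa,\kappa,\kappa,\aleph_0)$ asserts that there is a map $d\colon[\kappa]^2\to\kappa$ with the following property. For every $\gamma<\kappa$, every family of $\kappa$ pairwise disjoint non-empty finite subsets of $\kappa$ has two distinct members $u$, $v$ such that $d(\zeta,\xi)=\gamma$ for all $\zeta\in u$ and $\xi\in v$.

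\begin{thm}[{Shelah \cite[Thm 1.1]{She97}}]\label{THM-SHELAH}
The principle $\Prone(\aleph_2,\aleph_2,\aleph_2,\aleph_0)$ is provable in \textup{ZFC}.\diam
\end{thm}

The following standing assumption is thus satisfied for $\kappa=\omega_2$.

\begin{ass}\label{ASS}
In Sections \ref{SEC-COL} and \ref{SEC-MAIN}, $\kappa=\lambda^+$ is the successor of an infinite cardinal $\lambda$, and $\Prone(\kappa,\kappa,\kappa,\aleph_0)$ holds.\diam
\end{ass}

We need a coloring that treats one distinguished point of each finite set differently from the others. The coding in the next proof is the one by which Shelah passes from $\Prone$ to his principle $\operatorname{Pr}_0$, see \cite[Chapter III]{She94}.

\begin{lem}\label{LEM-COL}
There is a map $c\colon[\kappa]^2\to Q\cup\{\infty\}$ with the following property. Let $I\subseteq\kappa$ have cardinality $\kappa$, let $(u_\alpha)_{\alpha\in I}$ be pairwise disjoint finite subsets of $\kappa$ with $\alpha\in u_\alpha$, and let $q\in Q$ and $N\in\NN$. Then there is $F\subseteq I$ with $|F|=N$ such that for all distinct $\alpha,\beta\in F$ and all $\zeta\in u_\alpha$, $\xi\in u_\beta$
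\[
c(\zeta,\xi)=\begin{cases}q&\text{if }\zeta=\alpha\text{ and }\xi=\beta,\\ \infty&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
\step{1} Let $d$ witness $\Prone(\kappa,\kappa,\kappa,\aleph_0)$. Let $\Sigma$ be the set of finite partial functions from $\lambda$ to $\{0,1\}$, so that $|\Sigma|=\lambda$. We choose a surjection $e\colon\kappa\to Q\times\Sigma$ and pairwise distinct functions $r_\zeta\colon\lambda\to\{0,1\}$, $\zeta<\kappa$. If $e(d(\zeta,\xi))=(q,\sigma)$, then we put $c(\zeta,\xi)=q$ provided that both $r_\zeta$ and $r_\xi$ extend $\sigma$, and $c(\zeta,\xi)=\infty$ otherwise.

Now let $I$, $(u_\alpha)$, $q$ and $N$ be given. For $\alpha\in I$ we pick $\sigma_\alpha\in\Sigma$ which is extended by $r_\alpha$, but by no $r_\zeta$ with $\zeta\in u_\alpha\setminus\{\alpha\}$. After passing to a subset of $I$ of cardinality $\kappa$, we may assume that $\sigma_\alpha=\sigma$ does not depend on $\alpha$. Take $\gamma$ with $e(\gamma)=(q,\sigma)$. Call a finite set $F\subseteq I$ \emph{good} if $d$ has the constant value $\gamma$ on $u_\alpha\times u_\beta$ for all distinct $\alpha,\beta\in F$. Every good set with $N$ elements has the required property, and subsets of good sets are good.

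\smallskip
\step{2} We show by induction on $m\in\NN_0$ that there are $\kappa$ pairwise disjoint good sets with $2^m$ elements. For $m=0$ we take the singletons. Let $\mathcal F$ be such a family for $m$. Choose a maximal collection of pairwise disjoint two-element sets $\{F,F'\}\subseteq\mathcal F$ for which $F\cup F'$ is good. If this collection had fewer than $\kappa$ members, then $\kappa$ sets $F\in\mathcal F$ would be unused. The property of $d$, applied to the corresponding sets $\bigcup_{\alpha\in F}u_\alpha$, would then provide a further pair. So the unions $F\cup F'$ form a family as required for $m+1$.
\end{proof}

We fix such a map $c$. A finite set $F\subseteq\kappa$ is a \emph{$q$-clique} if $c(\alpha,\beta)=q$ for all distinct $\alpha,\beta\in F$. In particular, singletons are $q$-cliques for every $q$.

\begin{dfn}\label{DFN-BDD}
Let $y=(y_\alpha)_{\alpha<\kappa}$ be a family in an lcs and let $q\in Q$.
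\begin{enumerate}
\item The family is \emph{negligible} if there is $\alpha_0<\kappa$ with $y_\alpha=0$ for all $\alpha\geqslant\alpha_0$.
\item The family is \emph{$q$-bounded} if there is $\alpha_0<\kappa$ such that the sums $\sum_{\alpha\in F}y_\alpha$, where $F$ runs through the $q$-cliques contained in $[\alpha_0,\kappa)$, form a bounded set.\diam
\end{enumerate}
\end{dfn}

Both properties are preserved by operators. Since $\kappa$ is regular and uncountable, one and the same $\alpha_0$ works for countably many negligible families. We shall use these two facts without further mention.

We can now define the scale. It depends on an unbounded set $\Lambda\subseteq\kappa$; for a single counterexample one may take $\Lambda=\kappa$. For $t\in Q$ let
\[
K_t=\bigl\{M\subseteq\Lambda\;\big|\;c(\alpha,\beta)>t\text{ for all distinct }\alpha,\beta\in M\bigr\}.
\]
Families of this kind are familiar from the study of chain conditions, cf.\ Galvin \cite{Gal80}. We regard $K_t$ as a closed subset of $\{0,1\}^\kappa$. It contains all subsets of each of its members, and $K_t\subseteq K_s$ holds for $s\leqslant t$. The algebras $A_t$ of clopen subsets of $K_t$ form a direct system with $h_{ts}(U)=U\cap K_t$.

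Let $B_t$ be the completion of $A_t$. Thus $B_t$ is complete, $A_t$ is a subalgebra, and below every non-zero element of $B_t$ there is a non-zero element of $A_t$. We extend the $h_{ts}$ according to Proposition \ref{PROP-BA}. Let $L_t$ be the Stone space of $B_t$, whose clopen sets we identify with the elements of $B_t$. By Stone duality the $h_{ts}$ induce composition operators $j_{ts}$ between the spaces
\[
Z_t=C(L_t),
\]
which satisfy $j_{ts}1_b=1_{h_{ts}(b)}$ for $b\in B_s$ and turn $(Z_t,j_{ts})$ into a scale.

For $\alpha<\kappa$ let $g_{\alpha,t}\in Z_t$ be the indicator function of the clopen subset of $L_t$ that corresponds to $\{M\in K_t\mid\alpha\in M\}\in A_t$. The definitions give
\begin{equation}\label{EQ-G}
\begin{gathered}
j_{ts}g_{\alpha,s}=g_{\alpha,t},\qquad\qquad g_{\alpha,t}\neq0\iff\alpha\in\Lambda,\\
g_{\alpha,t}\,g_{\beta,t}=0\quad\text{if }\alpha\neq\beta\text{ and }c(\alpha,\beta)\leqslant t.
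\end{gathered}
\end{equation}
In particular, $(g_{\alpha,t})_{\alpha<\kappa}$ is $q$-bounded for every $q\leqslant t$. The next proposition shows that this disjointness is the only source of $q$-bounded families in $Z_t$.

\begin{prop}\label{PROP-RIGID}
Let $q,t\in Q$ and let $y$ be a $q$-bounded family in $Z_t$.
\begin{enumerate}
\item The family $\bigl((1-g_{\alpha,t})y_\alpha\bigr)_{\alpha<\kappa}$ is negligible.
\item If $t<q$, then $y$ is negligible.
\end{enumerate}
\end{prop}

\begin{proof}
We prove both statements at once. Put $z_\alpha=(1-g_{\alpha,t})y_\alpha$ in case (i) and $z_\alpha=y_\alpha$ in case (ii), and assume that $z$ is not negligible. Let $\alpha_0$ be as in Definition \ref{DFN-BDD}(ii).

\smallskip
\step{1} There are a set $I\subseteq[\alpha_0,\kappa)$ of cardinality $\kappa$, a rational $\varepsilon>0$ and a scalar $\theta$ with $\theta^4=1$ such that the open set
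\[
O_\alpha=\{p\in L_t\mid\operatorname{Re}\theta z_\alpha(p)>\varepsilon\}
\]
is non-empty for all $\alpha\in I$. On $O_\alpha$ we have $z_\alpha=y_\alpha$, and in case (i) also $g_{\alpha,t}=0$. For finite sets $v\subseteq w\subseteq\kappa$ put
\[
[v,w]=\{M\in K_t\mid M\cap w=v\}\in A_t.
\]
These sets form a base of $K_t$, and $[v,w]$ is non-empty if and only if $v\in K_t$. As $A_t$ is dense in $B_t$, each $O_\alpha$ contains a clopen set that corresponds to some $[v_\alpha,w_\alpha]$ with $v_\alpha\in K_t$. Replacing $w_\alpha$ by $w_\alpha\cup\{\alpha\}$, we may assume $\alpha\in w_\alpha$. In case (i) we have $\alpha\notin v_\alpha$, because $g_{\alpha,t}$ vanishes on $O_\alpha$.

\smallskip
\step{2} By the $\Delta$-system lemma we may shrink $I$, keeping its cardinality, so that for some finite sets $v\subseteq w$ and all distinct $\alpha,\beta\in I$
\[
w_\alpha\cap w_\beta=w,\qquad v_\alpha\cap w=v,\qquad\alpha\notin w.
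\]
Given $N\in\NN$, we apply Lemma \ref{LEM-COL} to the sets $u_\alpha=w_\alpha\setminus w$ and obtain a $q$-clique $F\subseteq I$ with $N$ elements. Let $M=\bigcup_{\alpha\in F}v_\alpha\subseteq\Lambda$. For distinct $\alpha,\beta\in F$ we have $v_\beta\cap w_\alpha=v\subseteq v_\alpha$. Hence $M\cap w_\alpha=v_\alpha$ for all $\alpha\in F$.

We claim that $M\in K_t$. Let $\zeta,\xi\in M$ be distinct. If both belong to the same $v_\alpha$, then $c(\zeta,\xi)>t$ since $v_\alpha\in K_t$. Otherwise $\zeta\in v_\alpha\setminus w$ and $\xi\in v_\beta\setminus w$ for distinct $\alpha,\beta\in F$. Then $c(\zeta,\xi)=\infty$, unless $\zeta=\alpha$ and $\xi=\beta$. The latter cannot happen in case (i), where $\alpha\notin v_\alpha$. In case (ii) it gives $c(\zeta,\xi)=q>t$. This proves the claim.

\smallskip
\step{3} By \step{2} the elements $[v_\alpha,w_\alpha]$, $\alpha\in F$, have a non-zero meet in $A_t$, and thus in $B_t$. So the sets $O_\alpha$, $\alpha\in F$, have a common point. Evaluation at this point shows $\|\sum_{\alpha\in F}y_\alpha\|>N\varepsilon$. Since $N$ was arbitrary, this contradicts the choice of $\alpha_0$.
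\end{proof}

\section{Injective Fr\'echet spaces}\label{SEC-MAIN}

Let $(X_n,T_n)$ be the spectrum associated with the scale of Section \ref{SEC-COL}, and let $E_\Lambda$ be its limit.

\begin{prop}\label{PROP-INJ}
The space $E_\Lambda$ is isomorphic to a complemented subspace of $\ell^\infty(\kappa)^{\NN}$. In particular, it is an injective Fr\'echet space.
\end{prop}

\begin{proof}
Since $|A_t|\leqslant\kappa$ and $A_t$ is dense in $B_t$, the space $L_t$ has a dense subset of cardinality at most $\kappa$. Thus $Z_t$ embeds isometrically into $\ell^\infty(\kappa)$. As $B_t$ is complete, $L_t$ is extremally disconnected. By the theorem of Nachbin and Goodner \cite{Nac50,Goo50}, or that of Hasumi \cite{Has58} in the complex case, operators into $C(L_t)$ then admit norm-preserving extensions. So the copy of $Z_t$ is the range of a projection of norm one. It follows that $X_n$ is isometric to a complemented subspace of $\ell^\infty(\NN^n\times\kappa)\cong\ell^\infty(\kappa)$. Finally, $E_\Lambda$ is complemented in $\prod_nX_n$ by Propositions \ref{PROP-MOV} and \ref{PROP-SPLIT}(ii).
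\end{proof}

A family $y$ in $X_n$ has countably many components $y(a)=(y_\alpha(a))_{\alpha<\kappa}$, $a\in\NN^n$. If $y$ is not negligible, then one of its components is not negligible. By Lemma \ref{LEM-LABEL}(ii) we may then define the \emph{index}
\[
\nu(y)=\min\bigl\{\tau(a)\;\big|\;a\in\NN^n,\ y(a)\text{ is not negligible}\bigr\}\in Q.
\]
The first part of the next lemma describes the index without reference to components. The second part says that the structure maps raise it.

\begin{lem}\label{LEM-INDEX}
Let $n\in\NN_0$.
\begin{enumerate}
\item Let $y$ be a non-negligible family in $X_n$ that is $q$-bounded for some $q\in Q$, and let $s\in Q$. Then $y$ is $s$-bounded if and only if $s\leqslant\nu(y)$.
\item Let $y$ be a family in $X_{n+1}$ such that $T_ny$ is not negligible. Then $\nu(y)<\nu(T_ny)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $y$ is $s$-bounded, then so are its components. By Proposition \ref{PROP-RIGID}(ii), $y(a)$ is negligible whenever $\tau(a)<s$. Thus $s\leqslant\nu(y)$.

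Conversely, let $s\leqslant\nu(y)$. Using that $y$ is $q$-bounded, Proposition \ref{PROP-RIGID}(i) and the definition of $\nu(y)$, we find $\alpha_0<\kappa$ and $C>0$ such that for all $\alpha\geqslant\alpha_0$ and $a\in\NN^n$
\[
\|y_\alpha\|\leqslant C,\qquad y_\alpha(a)=g_{\alpha,\tau(a)}\,y_\alpha(a),\qquad y_\alpha(a)=0\ \text{ if }\tau(a)<s.
\]
Let $F\subseteq[\alpha_0,\kappa)$ be an $s$-clique. If $\tau(a)\geqslant s$, then the functions $y_\alpha(a)$, $\alpha\in F$, are disjointly supported by \eqref{EQ-G}. If $\tau(a)<s$, then they vanish. Hence $\|\sum_{\alpha\in F}y_\alpha\|\leqslant C$.

(ii) Choose $a\in\NN^n$ such that $(T_ny)(a)$ is not negligible and $\tau(a)=\nu(T_ny)$. By the formula for $T_n$, one of the families $y(a,k)$, $k\in\NN$, is not negligible. Therefore $\nu(y)\leqslant\tau(a,k)<\tau(a)$.
\end{proof}

\begin{prop}\label{PROP-FAM}
The space $E_\Lambda$ has the following properties.
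\begin{enumerate}
\item It contains a $\frac12$-bounded family $x$ with $\pi_0x_\alpha\neq0$ for all $\alpha\in\Lambda$.
\item For every $q\in Q$, each $q$-bounded family that lies in a normable subspace of $E_\Lambda$ is negligible.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The sequence $(1)\in\NN^1$ has the label $\frac12$. Define $f_\alpha\in X_1$ by $f_\alpha(1)=g_{\alpha,1/2}$ and $f_\alpha(k)=0$ for $k\geqslant2$. This family is $\frac12$-bounded by \eqref{EQ-G}, and so is the family $x_\alpha=R_0f_\alpha$, where $R_0$ is taken from Proposition \ref{PROP-SPLIT}(i). Moreover, $\pi_0x_\alpha=T_0f_\alpha=\frac12g_{\alpha,1}$, which is non-zero for $\alpha\in\Lambda$.

(ii) Let $Y\subseteq E_\Lambda$ be a normable subspace. Then there is $n$ such that $\|\pi_n(\cdot)\|$ is a norm on $Y$ which defines its topology. In particular, there is $C>0$ with
\begin{equation}\label{EQ-NORM}
\|\pi_{n+1}x\|\leqslant C\|\pi_nx\|\qquad\text{for all }x\in Y.
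\end{equation}
Assume that $y$ is a non-negligible $q$-bounded family in $Y$. Then $\pi_{n+1}y$ and $\pi_ny=T_n\pi_{n+1}y$ are non-negligible and $q$-bounded as well. Put $s=\nu(\pi_ny)$. By Lemma \ref{LEM-INDEX}(i) the family $\pi_ny$ is $s$-bounded, and by \eqref{EQ-NORM} the same holds for $\pi_{n+1}y$. A second application of Lemma \ref{LEM-INDEX}(i) yields $s\leqslant\nu(\pi_{n+1}y)$. This contradicts Lemma \ref{LEM-INDEX}(ii).
\end{proof}

\begin{thm}\label{THM-MAIN}
For every unbounded $\Lambda\subseteq\kappa$, the space $E_\Lambda$ is a twisted injective Fr\'echet space.
\end{thm}

\begin{proof}
Injectivity was shown in Proposition \ref{PROP-INJ}. Assume that $E_\Lambda$ is not twisted. Let $P$ be the projection from Proposition \ref{PROP-CRIT}, and let $x$ be the family from Proposition \ref{PROP-FAM}(i). Then $Px$ is a $\frac12$-bounded family in the normable space $\ran P$, hence negligible by Proposition \ref{PROP-FAM}(ii). But $\pi_0Px_\alpha=\pi_0x_\alpha\neq0$ holds for all $\alpha$ in the unbounded set $\Lambda$.
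\end{proof}

\begin{thm}\label{THM-MANY}
Let $\Lambda,\Lambda'\subseteq\kappa$ be unbounded. If there is a one-to-one operator $E_\Lambda\to E_{\Lambda'}$, then $\Lambda\setminus\Lambda'$ is bounded in $\kappa$. Consequently, there are $2^\kappa$ pairwise non-isomorphic spaces among the $E_\Lambda$.
\end{thm}

\begin{proof}
The operator maps the family from Proposition \ref{PROP-FAM}(i) to a $\frac12$-bounded family $y$ in $E_{\Lambda'}$ with $y_\alpha\neq0$ for all $\alpha\in\Lambda$. In the scale that belongs to $\Lambda'$ we have $g_{\alpha,t}=0$ for $\alpha\notin\Lambda'$. We apply Proposition \ref{PROP-RIGID}(i) to the countably many families $(\pi_ny)(a)$, where $n\in\NN_0$ and $a\in\NN^n$. This gives $\alpha_0<\kappa$ such that $y_\alpha=0$ for all $\alpha\geqslant\alpha_0$ outside $\Lambda'$. Hence $\Lambda\setminus\Lambda'\subseteq\alpha_0$.

For the last statement we partition $\kappa$ into $\kappa$ sets of cardinality $\kappa$ and let $\Lambda$ run through the non-empty unions of these sets. The symmetric difference of two distinct such unions is unbounded.
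\end{proof}

Taking $\kappa=\omega_2$, as Theorem \ref{THM-SHELAH} permits, we obtain Theorem \ref{THM-INTRO} from Proposition \ref{PROP-INJ} and Theorems \ref{THM-MAIN} and \ref{THM-MANY}.

\begin{rmk}
\begin{enumerate}
\item The space $\ell^\infty(\Gamma)^{\NN}$ has a twisted complemented subspace if $|\Gamma|\geqslant\aleph_2$, and by \cite{DO89,MM88} it has none if $\Gamma$ is countable. Assumption \ref{ASS} holds for $\kappa=\omega_1$ if $\mathfrak b=\aleph_1$, see \cite[Fact 3.5]{FR17}, and so in particular under the continuum hypothesis. In that case a twisted complemented subspace exists if and only if $\Gamma$ is uncountable. We do not know whether this equivalence is provable in ZFC.
\item Our examples are non-separable, and we make no claim about the complemented subspaces of $C[0,1]^{\NN}$ or $L^p[0,1]^{\NN}$.\diam
\end{enumerate}
\end{rmk}

\section{Homotopy categories}\label{SEC-HOM}

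We finally compare the two classes of Question \ref{Q-N} in the manner of \cite{Weg25}. Let $\Inj$ be the additive category of injective Fr\'echet spaces. Let $\Prod\subseteq\Inj$ be the full subcategory of spaces isomorphic to countable products of injective Banach spaces. Topologically exact short sequences in $\Inj$ split, so the role of the bounded derived category is played here by the bounded homotopy category $\Kb$. Recall that an additive category is \emph{karoubian} if all idempotents have kernels, and \emph{weakly idempotent complete} if all retractions have kernels.

\begin{cor}\label{COR-HOM}
\begin{enumerate}
\item The category $\Prod$ is not weakly idempotent complete. In particular, it is not karoubian.
\item The inclusion $\Prod\hookrightarrow\Inj$ is not an equivalence, but it induces a triangle equivalence $\Kb(\Prod)\to\Kb(\Inj)$.
\end{enumerate}
\end{cor}

\begin{proof}
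(i) Consider the spectrum of Section \ref{SEC-MAIN} with $\kappa=\Lambda=\omega_2$. By Proposition \ref{PROP-SPLIT}(ii), $\Psi$ is a retraction in $\Prod$. Assume that it has a kernel $k\colon G\to\prod_nX_n$ in $\Prod$. Then $\id-\Phi\Psi=kr$ for some operator $r$. We get $krk=k$, and thus $rk=\id_G$ because $k$ is monic. So $G$ is isomorphic to $\ran(\id-\Phi\Psi)=E_\Lambda$, contrary to Theorem \ref{THM-MAIN}.

(ii) The inclusion is not essentially surjective by Theorem \ref{THM-MAIN}. The induced triangle functor is fully faithful, so its essential image is a triangulated subcategory. Since the stalk complexes generate $\Kb(\Inj)$, it suffices to show that they belong to this image. For this we use the Eilenberg swindle. Given $E\in\Inj$, there are $G\in\Prod$ and $F\in\Inj$ with $E\times F\cong G$. The space $H=G^{\NN}\cong E^{\NN}\times F^{\NN}$ belongs to $\Prod$ and satisfies $H\cong E\times H$. Hence there is a split exact sequence $0\to E\to H\to H\to0$, and $E$ is homotopy equivalent to the complex $H\to H$.
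\end{proof}

\end{document}
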